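\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{A short route to negative curvature in graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Genevois's classification of hyperbolic graph braid groups. In the ordered version of \'Swi\k{a}tkowski's cube complex, each hyperplane is labelled by a particle and by a vertex of the graph, and crossing hyperplanes differ in both labels. The classification follows by counting particles. The same labels also give his theorems on acylindrical and toral relative hyperbolicity.
\end{abstract}

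\tableofcontents

\section{Introduction}

Let $\Gamma$ be a \emph{graph}, by which we mean a compact connected one-dimensional CW-complex, and let $n\geq 2$. The positions of $n$ distinct numbered particles on $\Gamma$ form the configuration space
$$C_n(\Gamma)=\{(x_1,\ldots,x_n)\in\Gamma^n \mid x_i\neq x_j \text{ whenever } i\neq j\},$$
and the \emph{graph braid group} is $B_n(\Gamma)=\pi_1(C_n(\Gamma)/\mathfrak S_n)$. Abrams \cite{Abr} and \'Swi\k{a}tkowski \cite{Swi} found two different nonpositively curved cube complexes with this fundamental group, and Crisp and Wiest \cite{CW} used the first one to embed $B_n(\Gamma)$ into a right-angled Artin group. Genevois \cite{Gen} then decided which graph braid groups are hyperbolic. The groups on his list have since been studied in \cite{Ber23,App,JV}.

A vertex is \emph{essential} if it has degree at least three, and a \emph{cycle} is an embedded circle. A \emph{rose} is a graph with at most one essential vertex. A \emph{sun} is a cycle with pendant segments attached. A \emph{pulsar} consists of two vertices joined by at least two arcs, with pendant segments attached at these two vertices. Our main purpose is to reprove the following statement.

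\begin{thm}[Genevois]\label{thm:hyp}
Let $\Gamma$ be a graph.
\begin{itemize}
\item $B_2(\Gamma)$ is hyperbolic exactly when any two cycles of $\Gamma$ meet.
\item $B_3(\Gamma)$ is hyperbolic exactly when $\Gamma$ is a tree, a sun, a rose or a pulsar.
\item For $n\geq4$, $B_n(\Gamma)$ is hyperbolic exactly when $\Gamma$ is a rose.
\end{itemize}
\end{thm}

In \cite{Gen} the cycles are asked to be induced. This makes no difference: after subdivision all cycles are induced, and in any simplicial graph every cycle has an induced cycle among its vertices.

The original proof works in Abrams's complex. It uses the calculus of special colorings and diagrams from \cite{GenS}, a criterion from that paper producing commuting diagrams, an embedding theorem for braid groups of subgraphs, and the list of trivial graph braid groups. Berlyne \cite{Ber21} recovered the theorem through hierarchical hyperbolicity. With an explicit hierarchy, An, Oh and Park \cite{AOP} recently computed the maximal rank of an abelian subgroup of $B_n(\Gamma)$. In their formula a cycle costs one particle and an essential vertex costs two, as in Proposition~\ref{prop:weights} below.

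Our proof needs only \'Swi\k{a}tkowski's deformation retraction and the basic properties of hyperplanes. We keep the particles numbered, so that each edge of his complex moves one definite particle at one definite essential vertex. If hyperbolicity fails, there are two long geodesics with no particle and no vertex in common. A long geodesic either moves two particles or carries a single particle around a cycle, and this gives one implication. For the other, recording the traffic through a vertex defines a homomorphism to a free group, and two such homomorphisms detect $\mathbb Z^2$. The proof is complete at the end of Section~\ref{s:hyp}.

Next, the same labels give the other two classification theorems of \cite{Gen}. Here we also quote one general criterion for each property, and again nothing about special groups or right-angled Artin groups.

\begin{thm}[Genevois]\label{thm:acyl}
For every graph $\Gamma$ and every $n\geq 2$, the group $B_n(\Gamma)$ is cyclic or acylindrically hyperbolic.
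\end{thm}

\begin{thm}[Genevois]\label{thm:rh}
The group $B_n(\Gamma)$ is hyperbolic relative to free abelian subgroups exactly in the following cases.
\begin{itemize}
\item $n=2$, and no cycle is disjoint from two other cycles.
\item $n=3$; every cycle meets every other cycle, every vertex of degree at least four, and every path joining two distinct essential vertices; and no essential vertex is missed by two cycles.
\item $n=4$, and either $\Gamma$ is a rose, or it has exactly two essential vertices, both of degree three, and every cycle contains both.
\item $n\geq5$, and $\Gamma$ is a rose.
\end{itemize}
\end{thm}

This rewords the statement in the introduction of \cite{Gen}. (To compare the lists for $n=3$, note that every cycle disjoint from another one carries an essential vertex.) We do not treat the sufficient condition for non-toral relative hyperbolicity given there.

Several ideas are borrowed. The plan of turning a flat region into two motions with disjoint supports is Genevois's. Lemma~\ref{lem:thin} is a version of a known criterion \cite{CDEHV,Hag,GenC}, which we prove for completeness. Reading words along paths goes back to \cite{CW}. The case $n\geq4$ of Theorem~\ref{thm:hyp} is essentially contained in \cite{Swi}. The simplification comes from the choice of model and from using both labels at once.

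\section{Preliminaries}

Let $X$ be a CAT(0) cube complex. Paths and distances are taken in its one-skeleton. We use the following standard facts \cite{Sag,Che}. Each hyperplane cuts $X$ into two halfspaces, and a path is geodesic exactly when it crosses no hyperplane twice. Distinct edges at a vertex are dual to distinct hyperplanes. Two hyperplanes are \emph{transverse}, meaning that they cross in a square, exactly when all four intersections of their halfspaces are non-empty. Any three vertices have a \emph{median}, a vertex lying on a geodesic between any two of them.

Call two paths \emph{transverse} if every hyperplane crossed by one is transverse to every hyperplane crossed by the other.

\begin{lemma}\label{lem:thin}
If, for some $L$, two transverse geodesics are never both longer than $L$, then $X$ is hyperbolic.
\end{lemma}

\begin{proof}
Take two geodesics from $x$ to $y$, and vertices $p$ on the first and $q$ on the second with $d(x,p)=d(x,q)$. The median $m$ of $x,p,q$ satisfies $d(m,p)=d(m,q)$. Since geodesics cross no hyperplane twice, a hyperplane separating $m$ from $p$ separates $\{x,q\}$ from $\{p,y\}$, and a hyperplane separating $m$ from $q$ separates $\{x,p\}$ from $\{q,y\}$. Two such hyperplanes are transverse. Hence $d(m,p)=d(m,q)\leq L$ and $d(p,q)\leq 2L$.

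Now join the corners of a geodesic triangle to their median by three geodesics. Each side is $2L$-close to the union of two of these, by the previous paragraph. So each vertex of a side is within $4L$ of another side.
\end{proof}

\section{Graph braid groups and their labelled cube complexes}

A graph without essential vertices is a segment or a circle. It is a rose, its braid groups are trivial or infinite cyclic, and all three theorems hold. From now on, the set $V$ of essential vertices is assumed non-empty. The components of $\Gamma\setminus V$ are the \emph{arcs}.

The \emph{state} of a configuration records which particles sit on which vertices of $V$, and which particles lie on each arc, in which order. If a particle sits on $v\in V$ and $h$ is a half-edge at $v$, we may \emph{push} it along $h$ into the adjacent arc, where it becomes the particle nearest to that end. The inverse operation is a \emph{pull}.

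Let $K$ be the following finite cube complex. Its vertices are the states. It has a $k$-cube for each choice of a state, of $k$ occupied vertices of $V$, and of a half-edge at each of them. The corners of this cube are obtained by performing any subset of the $k$ pushes.

\begin{thm}[\'Swi\k{a}tkowski \cite{Swi}; see \cite{Lut} and \cite[Section~2.1]{CL} for numbered particles]
The complex $K$ embeds in $C_n(\Gamma)$ as an $\mathfrak S_n$-equivariant deformation retract.
\end{thm}

The retraction only slides particles along arcs. Accordingly, a motion in which particles enter and leave $V$ one at a time is represented by its sequence of pushes and pulls.

An oriented edge of $K$ is a \emph{move}. It has a \emph{particle}, a \emph{site} $v\in V$, and a \emph{letter}, which is $h$ for a push along $h$ and $h^{-1}$ for a pull. A move is determined by its initial state and its letter. Opposite sides of a square have the same particle, site and letter.

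\begin{lemma}\label{lem:link}
Moves issuing from a state span a cube exactly when their particles are pairwise distinct and their sites are pairwise distinct. In particular, $K$ is nonpositively curved.
\end{lemma}

\begin{proof}
The condition is necessary by the definition of $K$. If it holds, perform all the pulls among the given moves. They do not interfere, since they bring distinct particles to distinct vertices. Every chosen particle now sits on its site, and the chosen half-edges define the unique cube required. The condition can be checked on pairs, so links are flag simplicial complexes.
\end{proof}

Thus $B_n(\Gamma)$ acts freely and cocompactly on the CAT(0) universal cover $X$ of $K/\mathfrak S_n$. We pull the labels back by a covering map $X\to K$. The action preserves sites and letters, and may permute particles. Each hyperplane of $X$ has a particle and a site, and
\begin{equation}\label{star}
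\text{transverse hyperplanes have different particles and different sites.}\tag{$*$}
\end{equation}

Call two paths \emph{independent} if no particle and no site occurs in both. By \eqref{star}, transverse paths are independent. By Lemma~\ref{lem:link}, independent paths from a common vertex span a grid of squares. For two loops of $K$, opposite sides of this grid have the same initial state and the same letters, so the grid is a torus. Hence \emph{independent loops commute}.

For $v\in V$, let $F_v$ be the free group on the half-edges at $v$. Read the letters along a loop and keep only those with site $v$. The boundary of a square gives a trivial word, because at most one of its two directions has site $v$. We obtain a homomorphism
$$\rho_v\colon B_n(\Gamma)\to F_v .$$

A \emph{leg} at $v$ is a short initial segment of a half-edge at $v$, and a \emph{tripod} at $v$ is a union of three legs. Cycles and tripods are disjoint as soon as they share no essential vertex. Each of them supports a basic loop of $K$, provided that the particles not involved are parked outside it.

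\begin{ex}\label{ex:loops}
In the \emph{tour} of a cycle, one particle goes once around the cycle. For each essential vertex $v$ on the cycle, $\rho_v$ sends the tour to a conjugate of $a^{-1}b$, where $a\neq b$ are the two half-edges used at $v$.

In the \emph{swap} on a tripod at $v$ with legs $a,b,c$, two particles start on $a$ and $b$ and exchange places twice, using $c$ as a siding. Its image under $\rho_v$ is the reduced word $(a^{-1}c\,b^{-1}a\,c^{-1}b)^2$.
\end{ex}

\section{Negative curvature}

\subsection{Gromov hyperbolicity}\label{s:hyp}

Give cycles \emph{weight} one and tripods \emph{weight} two. We deduce Theorem~\ref{thm:hyp} from a statement that is uniform in $n$.

\begin{prop}\label{prop:weights}
The group $B_n(\Gamma)$ fails to be hyperbolic exactly when $\Gamma$ contains two disjoint subspaces, each a cycle or a tripod, of total weight at most $n$. In that case it contains $\mathbb Z^2$.
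\end{prop}

\begin{lemma}\label{lem:one}
If a geodesic $\alpha$ of $X$ is longer than $2|V|$ and moves only one particle, then $\Gamma$ has a cycle all of whose essential vertices are sites of $\alpha$.
\end{lemma}

\begin{proof}
The moves of $\alpha$ are alternately pushes and pulls, so the particle visits $V$ at least $|V|+1$ times. As $\alpha$ does not backtrack, the particle never turns round, either at a vertex or inside an arc. A shortest stretch between two visits to the same vertex is the required cycle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Suppose that $B_n(\Gamma)$, and hence $X$, is not hyperbolic. Lemma~\ref{lem:thin} gives two transverse geodesics longer than $2|V|$, and they are independent. For each of them, take the cycle given by Lemma~\ref{lem:one} if it moves only one particle, and a tripod at one of its sites otherwise. The geodesics share no site, so these two subspaces are disjoint. They share no particle, so the total weight is at most $n$.

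Conversely, let $A_1,A_2$ be two such subspaces. Put on each as many particles as its weight, and park the others in the non-empty open set $\Gamma\setminus(A_1\cup A_2)$. Let $g_i$ be the tour or swap on $A_i$, and let $v_i\in A_i$ be essential. The loops $g_1,g_2$ are independent, so they commute. Moreover $\rho_{v_i}(g_j)\neq1$ exactly when $i=j$. Free groups are torsion-free, so $\langle g_1,g_2\rangle\cong\mathbb Z^2$, and $B_n(\Gamma)$ is not hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
For $n=2$, the proposition is the desired statement. For $n\geq4$, it rules out two essential vertices, while in a rose all cycles and tripods contain the centre.

For $n=3$, it says that $B_3(\Gamma)$ is hyperbolic exactly when every cycle contains $V$ (which also forces cycles to meet). Trees, suns, roses and pulsars have this property. Conversely, suppose that $\Gamma$ has it and is neither a tree nor a rose, and fix a cycle $C\supset V$. An arc outside $C$ is either pendant or a chord of $C$, and the ends of a chord are distinct because $|V|\geq2$. If $|V|=2$, then $\Gamma$ is a pulsar. If $|V|\geq3$, a chord and one of the two parts of $C$ between its ends would form a cycle missing an essential vertex. So there is no chord, and $\Gamma$ is a sun.
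\end{proof}

\subsection{Acylindrical hyperbolicity}

We use the following criterion \cite[Corollary~4.3]{MO}. If a group acts on a simplicial tree, and two vertices on the axis of some loxodromic element have a finite common stabiliser, then the group is virtually cyclic or acylindrically hyperbolic.

\begin{lemma}\label{lem:par}
Let $\sigma,\sigma'$ be geodesics of $X$ starting at $y,y'$ and crossing the same hyperplanes in the same directions. Then every geodesic from $y$ to $y'$ is transverse to $\sigma$.
\end{lemma}

\begin{proof}
Let $J$ separate $y$ from $y'$, and let $H$ cross $\sigma$. No hyperplane crossing $\sigma$ or $\sigma'$ separates $y$ from $y'$, so $J$ separates $\sigma$ from $\sigma'$. The four endpoints of $\sigma$ and $\sigma'$ then lie in the four regions cut out by $J$ and $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyl}]
Fix $v\in V$. By \eqref{star}, the hyperplanes with site $v$ are pairwise disjoint, so they are the edges of a dual tree $T_v$ on which $B_n(\Gamma)$ acts. Take a tripod at $v$ with legs $a,b,c$, and put $p$ particles on $a$ and $q$ particles on $b$. Exchanging these two blocks twice gives a loop of $K/\mathfrak S_n$ with the cyclically reduced word
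$$w_{p,q}=(a^{-1}c)^p(b^{-1}a)^q(c^{-1}b)^p(a^{-1}c)^q(b^{-1}a)^p(c^{-1}b)^q .$$
Let $g$ be this loop for $(p,q)=(n-1,1)$. Its powers lift to a bi-infinite path of $X$ which never backtracks and whose moves all have site $v$. This path projects isomorphically to an axis of $g$ in $T_v$.

Let $\sigma$ be one period of the path, starting at $y$. Suppose that $k\in B_n(\Gamma)$ fixes both ends of the image of $\sigma$ in $T_v$. Then $\sigma$ and $k\sigma$ cross the same hyperplanes in the same directions, so a geodesic from $y$ to $ky$ is transverse to $\sigma$. But $\sigma$ moves every particle. By \eqref{star}, $ky=y$, and so $k=1$.

The criterion therefore applies. Finally, $B_n(\Gamma)$ acts freely on $X$, so it is torsion-free, and it is cyclic if it is virtually cyclic.
\end{proof}

\subsection{Relative hyperbolicity}

We first prove that the conditions of Theorem~\ref{thm:rh} are necessary. Call a subspace of $\Gamma$
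\begin{itemize}
\item \emph{$1$-rich} if it is a connected subgraph containing two cycles;
\item \emph{$2$-rich} if it is a \emph{star} (four legs at a vertex), a \emph{lollipop} (a cycle with a leg attached), or an \emph{H} (an embedded path between two essential vertices, with two legs attached at each end);
\item \emph{$3$-rich} if it is a tripod.
\end{itemize}

\begin{lemma}\label{lem:rich}
If a $k$-rich subspace $\Lambda$ is disjoint from a cycle or tripod $A$ of weight at most $n-k$, then $B_n(\Gamma)$ is not hyperbolic relative to abelian subgroups.
\end{lemma}

\begin{proof}
In a torsion-free group hyperbolic relative to abelian subgroups, non-trivial elements have abelian centralisers \cite{Osi}. The tour or swap on $A$ commutes with all loops of $K$ made by $k$ particles in $\Lambda$. So it suffices to find two such loops that do not commute. We always bring loops to a common base state by motions inside $\Lambda$.

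For $k=1$, forget the other particles and use the non-abelian subgroup $\pi_1(\Lambda)$ of $\pi_1(\Gamma)$. For a star, take swaps on two different triples of legs. For a lollipop, take the tour and the swap at the junction. For $k=3$, take the loops with words $w_{1,1}$ and $w_{2,1}^2$. In these last three cases, let $v$ be the branch point of $\Lambda$. The cyclically reduced words show that the two images under $\rho_v$ have no common non-trivial power, so they do not commute.

For an H, take the swaps at its two ends $v,w$, and suppose that they commute. Forget the other particles, and lift a null-homotopy of the commutator to the universal cover of $\Gamma$, starting in one copy of the tree $\Lambda$. The two lifted particles never collide, and they stay in a compact subtree $\Gamma'$. So the swaps commute in $B_2(\Gamma')$, where $\rho_v$ and $\rho_w$ show that they generate $\mathbb Z^2$. This contradicts Theorem~\ref{thm:hyp}.
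\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rh}, necessity]
We check that Lemma~\ref{lem:rich} applies whenever the stated condition fails.

Let $n=2$, and let a cycle $C$ be disjoint from two cycles $C',C''$. If these lie in the same component of $\Gamma\setminus C$, join them there and take $A=C$. Otherwise, join $C$ to $C''$ away from $C'$ and take $A=C'$.

Let $n=3$. A cycle missing another cycle, a vertex of degree at least four, or a path between two essential vertices is disjoint from a lollipop, a star or an H respectively. If two cycles that meet both miss an essential vertex, their union is $1$-rich and disjoint from a tripod.

Let $n=4$. If $|V|\geq3$, some tripod is disjoint from an H. If $|V|=2$ and the condition fails, some tripod is disjoint from a star or a lollipop.

For $n\geq5$, a graph other than a rose contains two disjoint tripods.
\end{proof}

For sufficiency we use a general criterion \cite[Theorems~4.1 and~5.7]{GenC}. Let $\mathcal F$ be a family of convex subcomplexes of a uniformly locally finite CAT(0) cube complex. Form a graph $Y$ from the one-skeleton by adding, for each $F\in\mathcal F$, a vertex adjacent to all vertices of $F$. Then:
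\begin{itemize}
\item[(a)] $Y$ is hyperbolic if the isometrically embedded rectangles $[0,p]\times[0,q]$ with $p,q$ large enough have uniformly bounded diameter in $Y$;
\item[(b)] $Y$ is fine if each edge lies in finitely many members of $\mathcal F$, and the number of hyperplanes crossing two distinct members is uniformly bounded.
\end{itemize}

If $\Gamma$ is a rose, then $K$ is a graph and $B_n(\Gamma)$ is free. So assume from now on that $\Gamma$ is not a rose and satisfies the condition of Theorem~\ref{thm:rh}. In particular, $n\leq4$. Fix $L$ larger than $4|V|$ and than the number of edges of $K$.

Call a path \emph{taut} if it does not backtrack and any two consecutive moves share a particle or a site. In $X$, consecutive hyperplanes along a taut path are distinct and not transverse. So the halfspaces it enters are strictly nested, and it is a geodesic. Given a path $\beta$ through a vertex $y$ of $X$, let $T(\beta,y)$ be the union of the paths from $y$ that are independent of $\beta$.

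\begin{lemma}\label{lem:line}
Let $\alpha,\beta$ be independent geodesics through $y$, both longer than $L$. Then $T(\beta,y)$ is a tree containing exactly one bi-infinite line, and it lies within distance $L$ of this line. The line is taut and covers a cycle of $K$.
\end{lemma}

\begin{proof}
The graph $T(\beta,y)$ covers its image $\Omega$ in $K$. We claim that $\Omega$ has at most one cycle, and that its moves all have the same particle or all have the same site. Granting this, non-backtracking paths in $T(\beta,y)$ are taut, so $T(\beta,y)$ is the universal cover of $\Omega$. It contains $\alpha$, which is longer than $L$, so $\Omega$ is not a tree. The lemma follows.

Suppose first that $\beta$ moves $n-1$ particles. Then a single particle moves in $\Omega$, and distinct cycles of $\Omega$ come from distinct cycles of $\Gamma$ avoiding the sites of $\beta$. By hypothesis there is at most one of these. Indeed, for $n=2$ they are disjoint from the cycle that Lemma~\ref{lem:one} associates to $\beta$, and for $n=3,4$ they all miss a site of $\beta$.

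Otherwise $n\geq3$, and we show that the moves of $\Omega$ are made by two particles, both moved by $\alpha$, at a single site $v$ of degree three with no loop attached.
\begin{itemize}
\item If $n=4$, then $\alpha$ has one essential vertex $v$ as its only site, and $\beta$ has the other. By Lemma~\ref{lem:one} neither moves just one particle, so each moves exactly two.
\item If $n=3$, then $\beta$ moves one particle, and Lemma~\ref{lem:one} gives a cycle $C$. By hypothesis, $\Gamma\setminus C$ contains no cycle, and each of its components contains at most one essential vertex, of degree three. By Lemma~\ref{lem:one}, $\alpha$ moves both remaining particles. In $\Omega$, each stays in its component of $\Gamma\setminus C$. If these components were different, we could rearrange $\alpha$ across squares into a geodesic moving first one particle and then the other. One of the two parts would contradict Lemma~\ref{lem:one}. So the components coincide.
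\end{itemize}
No stationary particle lies between $v$ and these two particles, since $\alpha$ moves them. Hence $\Omega$ embeds in the complex of two particles on a tripod, which is a cycle of length twelve with six pendant edges. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rh}, sufficiency]
Let $\mathcal F$ be the family of planes $\ell_1\times\ell_2\subset X$ spanned by two independent bi-infinite geodesics through a vertex. By Lemma~\ref{lem:line}, $\ell_1$ and $\ell_2$ are taut and cover two cycles of $K$. By Lemma~\ref{lem:link}, the torus spanned by these cycles maps to $K$ by a local isometry. So the members of $\mathcal F$ are convex lifts of finitely many tori. In particular, $\mathcal F$ is locally finite, it has finitely many orbits, and each member has a cocompact stabiliser.

Such a stabiliser acts freely and preserves letters. It cannot exchange the two factors, whose sites differ. It cannot reverse a factor, because a reduced bi-infinite word is not a shift of its own inverse. So it acts by translations and is isomorphic to $\mathbb Z^2$.

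We check (a). In an isometrically embedded rectangle with sides at least $4L$, let $\alpha,\beta$ be the horizontal and vertical geodesics through a central vertex $y$. They are transverse, hence independent. Apart from at most $L$ edges at each end, $\alpha$ runs along the line $\ell_1$ of $T(\beta,y)$. In particular $y\in\ell_1$, and $\alpha$ contains a full period of $\ell_1$. The same holds for $\beta$ and the line $\ell_2$ of $T(\alpha,y)$. Thus $\ell_1$ and $\ell_2$ are independent, and $\ell_1\times\ell_2$ contains the rectangle except for a border of width $L$. The rectangle has diameter at most $4L+2$ in $Y$.

We check (b). Suppose that more than $2L$ hyperplanes cross both $F=\ell_1\times\ell_2$ and $F'=\ell_1'\times\ell_2'$. More than $L$ of them cross one factor of $F$, say $\ell_1$. Being pairwise disjoint, they cross a single factor of $F'$, say $\ell_1'$. Let $\sigma\subset\ell_1$ and $\sigma'\subset\ell_1'$ be the shortest segments crossing them all. By nestedness, $\sigma$ and $\sigma'$ cross the same hyperplanes: the two outermost ones and those separating them. Orient the segments in the same direction, with origins $y,y'$, and choose $\ell_2,\ell_2'$ through $y,y'$. By Lemma~\ref{lem:par}, $y'\in T(\sigma,y)$. So this tree contains both $\ell_2$ and $\ell_2'$, and $\ell_2=\ell_2'$ by Lemma~\ref{lem:line}. The lines of $F$ and $F'$ perpendicular to $\ell_2$ at $y$ both lie in $T(\ell_2,y)$, so they coincide as well. Hence $F=F'$.

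Thus $B_n(\Gamma)$ acts on a fine hyperbolic graph with trivial edge stabilisers and finitely many orbits of edges, and its non-trivial vertex stabilisers are isomorphic to $\mathbb Z^2$. This is relative hyperbolicity as defined in \cite{Bow}.
\end{proof}

\section{An open question}

Genevois \cite{Gen} asked which graph braid groups are relatively hyperbolic when arbitrary peripheral subgroups are allowed. These subgroups need not be braid groups of subgraphs \cite{Ber23,AO}. In the toral case, the peripheral subspaces were assembled from the graphs $T(\beta,y)$, which suggests the following.

\begin{question}
Can a minimal peripheral structure of $B_n(\Gamma)$ be described, for every $\Gamma$ and $n$, by sets of particles and sets of sites?
\end{question}

\end{document}
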